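\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper, total={6.6in, 9.8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{titlesec}
\titleformat{\section}[block]{\normalfont\centering\scshape\large}{\thesection.}{1em}{}
\titleformat{\subsection}[block]{\normalfont\large\bfseries}{\thesubsection.}{1em}{}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection.}{0.3em}{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zpos}{\Z_{\geq 0}}
\newcommand{\AC}{\mathbb{A}^1(\mathbb{C})}
\newcommand{\PC}{\mathbb{P}^1(\mathbb{C})}
\newcommand{\CHur}{\mathrm{CHur}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\Pad}{\mathrm{Pad}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\gen}[1]{\left\langle #1\right\rangle}

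\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewenvironment{abstract}
{\par\noindent\rule{\textwidth}{1pt}\par\noindent\textsc{Abstract.}}
{\par\noindent\rule{\textwidth}{1pt}}

\title{Counting Components of Hurwitz Spaces by Padding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Seguin's asymptotics for the number of connected components of Hurwitz spaces of marked $G$-covers of the affine and projective lines.
Components are sorted by their image in a finite group, and a single product of binomial coefficients estimates the size of every fiber.
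The proof uses neither the Conway--Parker theorem nor the structure theorem for the lifting invariant; from group homology, it needs only Hopf's formula.
All four parts of Seguin's theorem follow from one formula, which also gives the leading coefficient over the projective line in every case.

\medskip
\noindent\textbf{MSC 2020:} 14H30 $\cdot$ 20F36 $\cdot$ 20C25
\end{abstract}

\tableofcontents
\par\noindent\rule{\textwidth}{1pt}

\section{Introduction}

\subsection{Motivation and previous work}

Let $G$ be a finite group.
Since the work of Ellenberg, Venkatesh and Westerland \cite{EVW16}, the topology of Hurwitz spaces has been a main tool for counting $G$-extensions of $\mathbb F_q(T)$.
The first topological question is how many connected components these spaces have when there are many branch points.
In \cite{Seg24}, Seguin showed that this number grows like a power of the number of branch points, whose exponent is a \emph{splitting number}.
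He found the leading coefficient for the affine line, and in two situations for the projective line.
Related results on polynomial growth are due to Bianchi and Miller \cite{BM23} and to Davis and Schlank \cite{DS23}.

Seguin obtains the exponent from a factorization lemma, a uniform bound on the number of components with a given multidiscriminant, and a separate lower bound.
For the coefficient, he quotes two theorems from \cite{EVW12,Wood21}.
One is a version of the Conway--Parker theorem: components with large multidiscriminant are classified by a lifting invariant.
The other describes the infinite group in which this invariant lives.
He then discards the small multidiscriminants and counts the large ones, subject to a congruence condition in the projective case.
The Conway--Parker theorem is itself proved by showing that concatenation maps are eventually bijective and passing to a group of fractions \cite{Wood21,Lon19}; see also \cite{FV91,BK14}.

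\subsection{Approach of this work}

To \emph{pad} a tuple is to append to it blocks $(g,\ldots,g)$ of a suitable fixed length~$e$.
Up to padding, components form a finite group $E$.
We count them by their image in $E$ rather than by their multidiscriminant, and this has two effects.
\begin{itemize}
\item
The components above an element of $E$ are the paddings of finitely many components, and these have a common padding~$w$.
Now the number of paddings of a component has a leading term which does not depend on the component.
So almost everything above our element is a padding of~$w$.
This comparison of nested sets gives the upper bound, the lower bound and the error term together, and no stabilization theorem is needed.
\item
The remaining task is to count the elements of $E$ with given images under two group homomorphisms.
This treats the affine and projective lines alike, and the only thing to compute is the order of~$E$.
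\end{itemize}

\paragraph{Credits.}
The contribution of this note is the counting argument just described (Proposition~\ref{prop:fiber} and Subsection~\ref{ssn:main-proof}).
The other ingredients are known, and we prove them in full.
Lemma~\ref{lem:blocks}~(i) goes back to Conway and Parker, see \cite[Appendix]{FV91}.
The pigeonhole argument of Lemma~\ref{lem:blocks}~(ii) appears in \cite[\S3]{EVW16} and \cite[\S3.1]{BM23}.
The group $E$ is a variant of the finite enveloping group of a rack \cite{GHV11}, and is a quotient of the group $U(G,c)$ of \cite{EVW12,Wood21}.
Lemma~\ref{lem:schur} is classical, and Proposition~\ref{prop:order} is a reduced form of the comparison with a Schur extension made in \cite{EVW12,Wood21}.

\subsection{Presentation of the results}

\subsubsection{Terminology.}

Let $D$ be a set of pairwise disjoint, nonempty, conjugation-invariant subsets of a nontrivial finite group $G$, whose union $c$ generates $G$.
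Fix a map $\xi: D\to\Z_{>0}$.
Let $D^*$ be the set of conjugacy classes of $G$ inside $c$, and let $s_\gamma$ be the number of those inside $\gamma\in D$.
We put
\[
  \Omega=\card{D^*}-\card{D}=\sum_{\gamma\in D}(s_\gamma-1),
  \qquad
  \lambda=\prod_{\gamma\in D}\frac{\xi(\gamma)^{s_\gamma-1}}{(s_\gamma-1)!},
  \qquad
  C=\card{[G,G]}\cdot\card{H_2(G,c)}\cdot\lambda .
\]
Here $\Omega$ is the splitting number and $H_2(G,c)$ is the reduced Schur multiplier (Definition~\ref{defn:H2}).

For $g\in G$, let $a_n(g)$ be the number of braid orbits of tuples of elements of $c$ which generate $G$, have product $g$, and have $n\xi(\gamma)$ entries in each $\gamma\in D$.
As in \cite[\S2.4.2, \S3]{Seg24}, components of the Hurwitz spaces of connected marked $G$-covers are identified with braid orbits, so that the numbers to be estimated are
\[
  \card{\pi_0\CHur^*_{\AC}(G,D,n\xi)}=\sum_{g\in G}a_n(g)
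  \qquad\text{and}\qquad
  \card{\pi_0\CHur^*_{\PC}(G,D,n\xi)}=a_n(1).
\]

Let $N$ be the subgroup of $G$ generated by the elements $gh^{-1}$, where $g$ and $h$ lie in the same member of~$D$.
It is normal, and $G/N$ is abelian since $(ghg^{-1})h^{-1}\in N$ for $g,h\in c$.
Each $\gamma\in D$ projects to a single element $\bar\gamma$ of $G/N$.
We let $\theta=\prod_{\gamma\in D}\bar\gamma^{\,\xi(\gamma)}\in G/N$, and we let $k$ be the order of $\theta$.

\subsubsection{Main theorem.}

We prove the following formula in Subsection~\ref{ssn:main-proof}.

\begin{theorem}\label{thm:main}
For every $g\in G$, we have as $n\to\infty$:
\[
  a_n(g)=
  \begin{cases}
    \dfrac{C}{\card{N}}\,n^{\Omega}+O\!\left(n^{\Omega-1}\right) & \text{if } gN=\theta^n,\\[2ex]
    0 & \text{otherwise.}
  \end{cases}
\]
\end{theorem}

In particular, the projective count is zero unless $k$ divides $n$, and for such $n$ it is asymptotic to the affine count divided by $\card N$.
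Seguin's main theorem is a consequence (Subsection~\ref{ssn:cor-proof}):

\begin{corollary}[{\cite[\S1.3.3]{Seg24}}]\label{cor:seguin}
~
\begin{enumerate}[label=(\roman*)]
\item
We have $\card{\pi_0\CHur^*_{\AC}(G,D,n\xi)}=Cn^\Omega+O(n^{\Omega-1})$.
\item
Assume $\Omega=0$.
Then $k$ is the order of $\prod_{\gamma\in D}\tilde\gamma^{\xi(\gamma)}$, where $\tilde\gamma$ is the image of $\gamma$ in $G^{\ab}$.
The number $\card{\pi_0\CHur^*_{\PC}(G,D,n\xi)}$ is $0$ if $k\nmid n$, and is $\card{H_2(G,c)}$ if $k\mid n$ and $n$ is large.
\item
Assume $D=\{c\}$ and $\xi(c)=1$.
Then $\card{\pi_0\CHur^*_{\PC}(G,D,n\xi)}$ has average order
\[
  \frac{\card{H_2(G,c)}}{\card{G^{\ab}}\,\Omega!}\,n^\Omega ,
\]
meaning that the partial sums of the two sequences are asymptotically equivalent.
\item
We have $\card{\pi_0\CHur^*_{\PC}(G,D,n\xi)}=O(n^\Omega)$.
If $m$ is a fixed positive multiple of the exponent of $G$, then $n^\Omega=O\big(\big|\pi_0\CHur^*_{\PC}(G,D,mn\xi)\big|\big)$.
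\end{enumerate}
\end{corollary}

The statement in \cite{Seg24} concerns a $D$-generated subgroup $H$ of an ambient group.
It is Corollary~\ref{cor:seguin} for the triple denoted there by $(H,D_H,\xi_H)$, with $\Omega=\Omega(D_H)$, with $s_\gamma=\card{\tau_H^{-1}(\gamma)}$, and with $m$ the exponent of the ambient group.
The definition of $H_2(G,c)$ printed in \cite{Seg24} needs a small correction, which we explain in Remark~\ref{rk:H2}.

\subsection{Outline}

\begin{itemize}
\item
Section~\ref{sn:objects} defines the monoid of components, the group $H_2(G,c)$ and the group $E$.
\item
Section~\ref{sn:exponent} counts the components above each element of $E$, which produces the exponent $\Omega$.
\item
Section~\ref{sn:coefficient} computes the order of $E$ and concludes.
\end{itemize}

\section{Presentation of the objects}\label{sn:objects}

\subsection{The monoid of components}

Under concatenation, braid orbits of tuples of elements of $c$ form a monoid $\Comp$, whose elements we call \emph{components}.
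By definition of the braid action, it has generators $(g)$ for $g\in c$ and relations
\[
  (g)(h)=(ghg^{-1})(g).
\]
These relations preserve the length of a tuple, its product, the subgroup it generates, and its number of entries in each conjugacy class.
A component $x$ thus has a product $\pi(x)\in G$, a group $\gen{x}$, a \emph{multidiscriminant} $\mu(x)\in\Zpos^{D^*}$ counting its entries in each conjugacy class, and a \emph{type} $\delta(x)\in\Zpos^{D}$ counting its entries in each member of $D$.
We call $x$ \emph{generating} if $\gen x=G$.

We use two consequences of the relations.
First, for $x\in\Comp$ and $h\in c$,
\begin{equation}\label{eqn:conj}
  x\,(h)=\big(\pi(x)\,h\,\pi(x)^{-1}\big)\,x ,
\end{equation}
so components of product $1$ are central.
Second, since $(h)(g)=(g)(g^{-1}hg)$, the copies of $g$ in a tuple can be moved to the front unchanged:
\begin{equation}\label{eqn:front}
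  \text{if $g$ occurs at least $r$ times in a tuple representing $x$, then } x\in(g)^r\,\Comp .
\end{equation}

\subsection{The reduced Schur multiplier}

Let $P\to G$ be a central extension.
For $g,h\in G$, the commutator of a lift of $g$ and a lift of $h$ does not depend on the lifts, and we denote it by $[g,h]_P$.
These elements generate $[P,P]$.

Fix a Schur extension $S\to G$, that is, a central extension whose kernel is $H_2(G,\Z)$ and is contained in $[S,S]$.
Note that $\card{[S,S]}=\card{[G,G]}\cdot\card{H_2(G,\Z)}$.

\begin{definition}[\cite{EVW12,Wood21}]\label{defn:H2}
Let $Q_c\subseteq H_2(G,\Z)$ be the subgroup generated by the elements $[g,h]_S$, where $h\in c$ and $g\in G$ commute.
We put $H_2(G,c)=H_2(G,\Z)/Q_c$.
\end{definition}

\begin{remark}\label{rk:H2}
In \cite[\S4.1.2]{Seg24}, both $g$ and $h$ are required to lie in $c$.
This is a slip: the group meant there, and the one that occurs in the theorem quoted there from \cite{Wood21}, is that of Definition~\ref{defn:H2}.
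The difference matters.
Let $c$ be the class of $4$-cycles in $G=\mathfrak S_6$, so that $H_2(G,\Z)=\Z/2\Z$.
Commuting $4$-cycles are equal or inverse, so the printed definition gives $\Z/2\Z$.
But lifts to $S$ of disjoint odd permutations, such as $(1\,2\,3\,4)$ and $(5\,6)$, do not commute \cite{Sch11}.
So $H_2(G,c)$ is trivial, and Corollary~\ref{cor:seguin}~(ii) gives one component, not two, for large even $n$.
\end{remark}

\subsection{Components up to padding}

Let $e=\card S$.
For $g\in c$, the \emph{block} $b_g=(g)^e$ has product $1$, so it is central in $\Comp$.
Let $B$ be the submonoid generated by the blocks.
A \emph{padding} of a component $x$ is an element of $Bx$.

Let $E$ be the quotient of $\Comp$ by the relations $b_g=1$.
The image $t_g$ of each generator $(g)$ is invertible, so $E$ is a group:
\begin{equation}\label{eqn:E}
  E=\big\langle\, t_g \ (g\in c) \ \big|\ t_gt_h=t_{ghg^{-1}}t_g,\ \ t_g^e=1 \,\big\rangle .
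\end{equation}
The product and the type induce surjective homomorphisms $\pi:E\to G$ and $\delta:E\to(\Z/e\Z)^D$.
Moreover,
\begin{equation}\label{eqn:common}
  \text{two components with the same image in $E$ have a common padding.}
\end{equation}
Indeed, since $B$ is central, the relation $Bx\cap By\neq\varnothing$ is a congruence on $\Comp$, and it identifies every block with $1$.

\section{The count of components. Part 1: the exponent}\label{sn:exponent}

In this section, we count the paddings of one component (Lemma~\ref{lem:paddings}), and we show that a whole fiber of $\Comp\to E$ contains asymptotically no more generating components than that (Proposition~\ref{prop:fiber}).

\subsection{Counting paddings}

\begin{lemma}\label{lem:blocks}
Let $x$ be a generating component.
\begin{enumerate}[label=(\roman*)]
\item If $g,g'\in c$ are conjugate in $G$, then $b_gx=b_{g'}x$.
\item The component $x$ is a padding of a generating component of length at most $e\card c$.
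\end{enumerate}
\end{lemma}

\begin{proof}
Fix a tuple representing $x$.

(i) Let $h$ be an entry of the tuple.
For every $g\in c$, we have $b_g\,(h)=(h)\,b_g=b_{hgh^{-1}}\,(h)$.
As $x\in(h)\,\Comp$ by \eqref{eqn:front}, it follows that $b_gx=b_{hgh^{-1}}x$ for every $g\in c$.
Every element of $G$ is a product of such entries $h$, whence the claim.

(ii) If the tuple has more than $e\card c$ entries, some $g\in c$ occurs at least $e+1$ times.
By \eqref{eqn:front}, we have $x=b_gx'$ with $x'\in(g)\,\Comp$.
Since $g\in\gen{x'}$, we have $\gen{x'}=\gen x=G$, and we conclude by induction on the length.
\end{proof}

Let $\Pad_n(x)$ be the set of paddings of $x$ of type $n\xi$.
It is empty unless $\delta(x)\equiv n\xi \pmod e$.

\begin{lemma}\label{lem:paddings}
Let $x$ be a generating component.
For $n$ such that $\delta(x)\equiv n\xi\pmod e$, we have
\[
  \card{\Pad_n(x)}=\lambda\,(n/e)^\Omega+O\!\left(n^{\Omega-1}\right).
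\]
\end{lemma}

\begin{proof}
Blocks are central, so by Lemma~\ref{lem:blocks}~(i) a padding $bx$ depends only on how many blocks of each conjugacy class are used to form $b$.
Conversely, these numbers can be read from $\mu(bx)$.
An element of $\Pad_n(x)$ therefore amounts to a way of distributing, for each $\gamma\in D$, a total of $m_\gamma=\big(n\xi(\gamma)-\delta(x)(\gamma)\big)/e$ blocks among $s_\gamma$ classes.
For large $n$, there are
\[
  \prod_{\gamma\in D}\binom{m_\gamma+s_\gamma-1}{s_\gamma-1}
\]
ways to do so.
This is a polynomial in $n$ with leading term $\lambda\,(n/e)^\Omega$.
\end{proof}

\subsection{Counting components in a fiber}

Every $u\in E$ is the image of a generating component: take any preimage and multiply it by all the blocks.
By Lemma~\ref{lem:blocks}~(ii), it follows that $E$ is finite.
Let $Y_n(u)$ be the set of generating components of type $n\xi$ with image $u$.
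It is empty unless $\delta(u)=n\xi$ in $(\Z/e\Z)^D$.

\begin{proposition}\label{prop:fiber}
Let $u\in E$.
For $n$ such that $\delta(u)=n\xi$ in $(\Z/e\Z)^D$, we have
\[
  \card{Y_n(u)}=\lambda\,(n/e)^\Omega+O\!\left(n^{\Omega-1}\right).
\]
\end{proposition}

\begin{proof}
Let $x_1,\ldots,x_r$ be the generating components with image $u$ and length at most $e\card c$.
By Lemma~\ref{lem:blocks}~(ii), we have $r\geq1$ and $Y_n(u)=\bigcup_i\Pad_n(x_i)$.
Padding does not change the image in $E$, so repeated use of \eqref{eqn:common} gives a common padding $w$ of $x_1,\ldots,x_r$.
Then $\Pad_n(w)\subseteq\Pad_n(x_i)$ for every $i$, and hence
\[
  0\;\leq\;\card{Y_n(u)}-\card{\Pad_n(w)}\;\leq\;\sum_{i=1}^r\Big(\card{\Pad_n(x_i)}-\card{\Pad_n(w)}\Big).
\]
Lemma~\ref{lem:paddings} applies to $w$ and to each $x_i$, with the same main term.
So the right-hand side is $O(n^{\Omega-1})$, and the result follows.
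\end{proof}

\section{The count of components. Part 2: the leading coefficient}\label{sn:coefficient}

It remains to count the elements of $E$ with prescribed type and product.
We compute $\card E$ in Subsection~\ref{ssn:order}, prove Theorem~\ref{thm:main} in Subsection~\ref{ssn:main-proof}, and specialize it in Subsection~\ref{ssn:cor-proof}.

\subsection{The order of \texorpdfstring{$E$}{E}}\label{ssn:order}

Write $G=F/R$ with $F$ a free group.
Hopf's formula \cite[Theorem~II.5.3]{Bro82} states that
\[
  H_2(G,\Z)\simeq\big(R\cap[F,F]\big)/[F,R].
\]
In particular, $[F,F]/[F,R]$ has order $\card{[G,G]}\cdot\card{H_2(G,\Z)}=\card{[S,S]}$.

\begin{lemma}\label{lem:schur}
For every central extension $P\to G$, there is a surjective homomorphism $[S,S]\to[P,P]$ which sends $[g,h]_S$ to $[g,h]_P$ for all $g,h\in G$.
\end{lemma}

\begin{proof}
Lift $F\to G$ to a homomorphism $F\to P$.
It kills $[F,R]$, and it sends $[a,b]$ to $[aR,bR]_P$.
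It therefore induces a surjection $\varphi_P:[F,F]/[F,R]\to[P,P]$.
Comparing orders shows that $\varphi_S$ is bijective, and we take $\varphi_P\circ\varphi_S^{-1}$.
\end{proof}

\begin{proposition}\label{prop:order}
We have $\card E=e^{\card{D^*}}\cdot\card{[G,G]}\cdot\card{H_2(G,c)}$.
\end{proposition}

\begin{proof}
Abelianizing \eqref{eqn:E} gives $E^{\ab}\simeq(\Z/e\Z)^{D^*}$, since $c$ generates $G$.
The group $[S,S]/Q_c$ has order $\card{[G,G]}\cdot\card{H_2(G,c)}$.
So it is enough to show that each of the finite groups $[S,S]/Q_c$ and $[E,E]$ surjects onto the other.

By \eqref{eqn:conj}, we have $ut_hu^{-1}=t_{\pi(u)h\pi(u)^{-1}}$ for $u\in E$ and $h\in c$.
Hence $\pi:E\to G$ is a central extension, and $[g,h]_E=1$ whenever $g\in G$ commutes with $h\in c$.
Lemma~\ref{lem:schur} then gives a surjection $[S,S]/Q_c\to[E,E]$.

In the other direction, let $S_c=S/Q_c$.
Above each class in $D^*$, choose a conjugacy class of $S_c$.
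It projects bijectively onto the class below: if two of its elements $a$ and $vav^{-1}$ have the same image, then the images of $v$ and $a$ commute, so $vav^{-1}=a$ by definition of $Q_c$.
Each $g\in c$ thus has a unique lift $\hat g$ in the chosen classes.
By uniqueness, $\hat g\hat h\hat g^{-1}$ is the chosen lift of $ghg^{-1}$, and $\hat g^e=1$ because $e=\card S$.
So $t_g\mapsto\hat g$ defines a homomorphism $E\to S_c$ compatible with the projections to $G$.
It sends $[g,h]_E$ to $[g,h]_{S_c}$ for all $g,h\in G$, so it maps $[E,E]$ onto $[S_c,S_c]=[S,S]/Q_c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssn:main-proof}

Let $K$ be the kernel of $\delta:E\to(\Z/e\Z)^D$.
By Proposition~\ref{prop:order},
\[
  \card K=e^{\Omega}\cdot\card{[G,G]}\cdot\card{H_2(G,c)}.
\]
If we impose $t_g=t_h$ whenever $g$ and $h$ lie in the same member of $D$, then \eqref{eqn:E} becomes the standard presentation of $(\Z/e\Z)^D$.
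So $K$ is the normal closure of these elements $t_gt_h^{-1}$, and therefore $\pi(K)=N$.

Choose $g_\gamma\in\gamma$ for each $\gamma\in D$, and let $v=\prod_{\gamma\in D}t_{g_\gamma}^{\xi(\gamma)}$, in any order.
The elements $u\in E$ with $\delta(u)=n\xi$ form the coset $v^nK$.
The map $\pi$ sends this coset onto $\pi(v)^nN=\theta^n$, with fibers of size $\card K/\card N$.
Now
\[
  a_n(g)=\sum_{u\in v^nK,\ \pi(u)=g}\card{Y_n(u)} .
\]
The sum is empty if $gN\neq\theta^n$.
Otherwise it has $\card K/\card N$ terms, and since $E$ is finite, Proposition~\ref{prop:fiber} gives
\[
  a_n(g)=\frac{\card K}{\card N}\,\lambda\,(n/e)^\Omega+O\!\left(n^{\Omega-1}\right)
  =\frac{C}{\card N}\,n^\Omega+O\!\left(n^{\Omega-1}\right).
\]
This proves Theorem~\ref{thm:main}.\qed

\subsection{Proof of Corollary~\ref{cor:seguin}}\label{ssn:cor-proof}

For (i), sum the estimate of Theorem~\ref{thm:main} over the $\card N$ elements of the coset $\theta^n$.
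For the other points, take $g=1$: we have $a_n(1)=0$ if $k\nmid n$, and $a_n(1)=Cn^\Omega/\card N+O(n^{\Omega-1})$ if $k\mid n$.

(ii) The members of $D$ are conjugacy classes, so the generators of $N$ are commutators.
As $G/N$ is abelian, we get $N=[G,G]$, which identifies $k$.
Since $\lambda=1$, we have $a_n(1)=\card{H_2(G,c)}+O(1/n)$ for $k\mid n$.
The error term is an integer, so it vanishes for large $n$.

(iii) Here $\theta$ is the image of every element of $c$, so it generates $G/N$ and $k\card N=\card G$.
Therefore
\[
  \sum_{j\leq n}a_j(1)\;\sim\;\frac{C}{k\card N}\cdot\frac{n^{\Omega+1}}{\Omega+1}\;\sim\;\sum_{j\leq n}\frac{C}{\card G}\,j^\Omega .
\]
As $\lambda=1/\Omega!$, we have $C/\card G=\card{H_2(G,c)}/\big(\card{G^{\ab}}\,\Omega!\big)$.

(iv) The upper bound is immediate.
The lower bound holds because $C>0$ and $k$ divides the exponent of $G$, hence divides $mn$.\qed

\end{document}
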